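\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Semi-special preenvelopes in Abelian categories]{Semi-special preenvelopes in general\\ Abelian categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a subcategory of an Abelian category, closed under extensions and direct summands, whose subobjects form a class $\B$ closed under quotients. A theorem of Parra, Saor\'{\i}n and Virili relates the existence of semi-special $\T$-preenvelopes to right complete cotorsion pairs in $\B$ and to $\Ext^1$-universal objects.

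We give a short, self-contained proof of that theorem in its original generality. The universal extensions are read off from a single morphism by the isomorphism theorems. Nothing is needed about coproducts or pushouts of preenvelopes, and no coproduct of monomorphisms has to be shown to be monic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Tilting theory began with finitely generated modules over finite dimensional algebras \cite{BB80,HR82,Bon81} and was later extended to large modules over any ring (see \cite{CT95}). In both settings a tilting module $V$ is studied through the torsion class $V^{\perp_1}=\Ker\Ext^1(V,-)$. A basic tool is the universal extension used by Bongartz \cite{Bon81}, which embeds a given module in that class, with a sum of copies of $V$ as cokernel.

\smallskip
Such embeddings belong to the theory of approximations, which goes back to Auslander and Smal\o\ \cite{AS80} and to Enochs \cite{Eno81}, and is closely tied to Salce's cotorsion pairs \cite{Sal79}. The two subjects meet in a theorem of Angeleri H\"ugel, Tonolo and Trlifaj: a torsion class of modules is tilting if, and only if, it is special preenveloping \cite[Thm.\,2.1]{AHTT01}.

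\smallskip
Parra, Saor\'{\i}n and Virili \cite{PSV21} determined what survives of this picture in an Abelian category that need not have projectives, injectives or infinite coproducts. Let $\T$ be closed under extensions and direct summands, and suppose that the class $\B$ of subobjects of objects of $\T$ is closed under quotients. Their main result, \cite[Thm.\,4.14]{PSV21}, compares the following properties:
\begin{itemize}
\item $\T$ is semi-special preenveloping;
\item $\B$ is reflective and $\T$ is the right half of a right complete cotorsion pair in $\B$;
\item $\B$ is reflective and $\T=\B\cap V^{\perp_1}$, where $V$ is $\Ext^1$-universal in $\B$ and has its copowers in $\T$.
\end{itemize}
The first two are equivalent and follow from the third. All three agree if $\B$ has an epi-generator and $\T$ is closed under quotients and under coproducts in $\B$. The existence of universal extensions is a real issue here. Indeed, Argud\'{\i}n-Monroy and Parra \cite{AP22} showed that, in a cocomplete Abelian category with small $\Ext^1$-groups, all objects are $\Ext^1$-universal exactly when coproducts are exact.

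Our purpose is to simplify the proof of this theorem (see Theorem~\ref{thm.main}). The argument in \cite{PSV21}, the only one we know in this generality, rests on eight auxiliary results: Lemmas 1.5, 1.8, 2.3, 2.4, 3.1, 4.11 and 4.13 and Proposition 3.6 of that paper. Ours takes about a page, after two lemmas of a few lines each. The saving has two sources.

The first concerns universal extensions. Let $0\to Q\to W\to V\to 0$ come from a special preenvelope of an epi-generator $Q$. In \cite{PSV21} one proves that copowers of $Q\to W$ are preenvelopes, that they are monomorphisms, that their cokernels are orthogonal to $\T$, and that these properties pass to pushouts. We bypass all four steps. Any embedding of an object $B$ in an object $Y\in\B\cap V^{\perp_1}$ gives a morphism $t\colon W^{(I)}\to Y$. For $Y=B$, this morphism shows that $\T=\B\cap V^{\perp_1}$. For $Y\in\T$, it exhibits a universal extension as a quotient of $W^{(I)}$. The second source is that the reflectivity of $\B$ needs no diagram chase, since the kernel of a $\T$-preenvelope is killed by every morphism to an object of $\B$.

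The other ingredients are not new. Lemmas~\ref{lem.ext} and~\ref{lem.copowers} are, in substance, \cite[Lem.\,4.11(1)]{PSV21} and \cite[Lem.\,2.3(1)]{PSV21}, and we reprove them. The reflection and the object $V$ are those of \cite{PSV21}; for modules, this choice of $V$ is already in \cite{AHTT01}. The implications (1)$\Rightarrow$(3), (3)$\Rightarrow$(4) and (4)$\Rightarrow$(2) of Theorem~\ref{thm.main} are condensed forms of the arguments of \cite{PSV21}, the first two being standard since \cite{Bon81} and \cite{Sal79}.

\medskip
The paper has three sections. Section~\ref{sec.notation} fixes the terminology, Section~\ref{sec.background} contains the two lemmas, and Section~\ref{sec.main} proves the theorem and derives its version for special preenvelopes.

\section{Notation and basic definitions}\label{sec.notation}

The terminology is that of \cite{PSV21}, and the following conventions are in force:
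\begin{itemize}
\item $\A$ is an Abelian category, on which no completeness assumption is made;
\item subcategories are full, non-empty and closed under isomorphisms;
\item $\Sub(\X)$ consists of the objects that embed in an object of $\X$;
\item $X^{(I)}$ is the \textbf{copower} of $X$ indexed by a set $I$, that is, the coproduct of $|I|$ copies of $X$, if it exists.
\end{itemize}
An object $Q$ is an \textbf{epi-generator} if each object is a quotient of some existing copower $Q^{(I)}$; one can always take $I\neq\emptyset$. A subcategory $\B$ is \textbf{reflective} if each $A\in\A$ has a \textbf{reflection}, that is, a morphism $A\to B$, with $B\in\B$, through which every morphism from $A$ to an object of $\B$ factors uniquely. This is the same as asking that the inclusion have a left adjoint.

\subsection{Orthogonal classes and universal extensions}
We write $\Ext^1_\A$ for Yoneda's group of extensions, which may be a proper class. We use freely the usual exact sequences relating $\Hom$ and $\Ext^1$ (see \cite[Ch.\,VII]{Mit65}). For an object or a class $\X$, put
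\[
\X^{\perp_1}:=\{A\in\A:\Ext^1_\A(\X,A)=0\},\qquad {}^{\perp_1}\X:=\{A\in\A:\Ext^1_\A(A,\X)=0\}.
\]
An object $V$ is \textbf{$\Ext^1$-universal} if each $A\in\A$ admits a \textbf{universal extension}. This is an exact sequence $0\to A\to E\to V^{(I)}\to 0$, with $I\neq\emptyset$, for which the induced map $\Ext^1_\A(V,A)\to\Ext^1_\A(V,E)$ is zero.

\subsection{Preenvelopes and cotorsion pairs}
Let $\T$ be a subcategory. A morphism $\mu\colon A\to T$, with $T\in\T$, is a \textbf{$\T$-preenvelope} if every morphism from $A$ to an object of $\T$ factors through it. It is \textbf{semi-special} if, moreover, $\Coker(\mu)\in{}^{\perp_1}\T$, and \textbf{special} if it is semi-special and monic. We call $\T$ \textbf{(semi-)special preenveloping} if every object has a (semi-)special $\T$-preenvelope. In any exact sequence
\[
0\to A\longrightarrow T\longrightarrow C\to 0,\qquad\text{with $T\in\T$ and $C\in{}^{\perp_1}\T$,}
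\]
the morphism $A\to T$ is a special $\T$-preenvelope, by the exact sequence of $\Hom$ and $\Ext^1$.

A \textbf{cotorsion pair} is a pair $(\X,\Y)$ with $\X={}^{\perp_1}\Y$ and $\Y=\X^{\perp_1}$. It is \textbf{right complete} if each object $A$ fits in an exact sequence $0\to A\to Y\to X\to 0$ with $Y\in\Y$ and $X\in\X$.

\section{Two lemmas on Abelian categories}\label{sec.background}

\subsection{Extensions in the category of subobjects}
Suppose that $\T$ is closed under extensions and that $\B:=\Sub(\T)$ is closed under quotients. Then $\B$ is closed under subobjects, quotients and finite sums, so it is Abelian and its inclusion in $\A$ is exact. Thus the notions of Section~\ref{sec.notation} also make sense ``in $\B$'', with $\Ext^1_\B$ in place of $\Ext^1_\A$. The symbol $\perp_1$ will always refer to $\A$.

\begin{lemma}\label{lem.ext}
In this situation, $\Ext^1_\B(C,B)=\Ext^1_\A(C,B)$ whenever $B\in\B$ and $C$ is a quotient of an object of $\T$.
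\end{lemma}
\begin{proof}
Given an exact sequence $0\to B\to E\to C\to 0$ in $\A$, we must show that $E\in\B$. Pull it back along an epimorphism $T\to C$, and push the result out along a monomorphism $B\to T'$, where $T,T'\in\T$. The new middle term lies in $\T$, and $E$ is a quotient of one of its subobjects.
\end{proof}

\subsection{Existence of copowers}
Let $f\colon X\to Y$ be a morphism in an Abelian category, and suppose that $X^{(I)}$ and $Y^{(I)}$ exist. Then so does $\Coker(f)^{(I)}$, and
\begin{equation}\label{eq.coker}
\Coker(f)^{(I)}\cong\Coker(f^{(I)}).
\end{equation}
Indeed, morphisms out of $\Coker(f^{(I)})$ correspond to $I$-indexed families of morphisms out of $Y$ that kill $f$.

\begin{lemma}\label{lem.copowers}
Let $Q$ be an epi-generator of an Abelian category and $I$ a non-empty set. If $Q^{(I)}$ exists, then $X^{(I)}$ exists for every object $X$.
\end{lemma}
\begin{proof}
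Every object is the cokernel of a morphism between copowers of $Q$. By \eqref{eq.coker}, we may therefore assume that $X=Q^{(J)}$, with $J\neq\emptyset$. The set $I\times J$ is finite, or it has the cardinality of $I$ or of $J$. Hence $Q^{(I\times J)}$ exists, and it is the required copower.
\end{proof}

\section{Semi-special preenveloping subcategories}\label{sec.main}

We can now state and prove the theorem of Parra, Saor\'{\i}n and Virili.

\begin{theorem}[{\cite[Thm.\,4.14]{PSV21}}]\label{thm.main}
Let $\T$ be a subcategory of an Abelian category $\A$. Assume that $\T$ is closed under extensions and direct summands, and that $\B:=\Sub(\T)$ is closed under quotients. Put $\C:=\{C\in\B:\Ext^1_\B(C,\T)=0\}$, and let all copowers be taken in $\B$. Among the conditions
\begin{enumerate}[\rm (1)]
\item $\B$ is reflective in $\A$, and there is an $\Ext^1$-universal object $V$ of $\B$ such that $\T=\B\cap V^{\perp_1}$ and all existing copowers of $V$ lie in $V^{\perp_1}$;
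\item every object of $\A$ has a semi-special $\T$-preenvelope;
\item $\B$ is reflective in $\A$, and every object of $\B$ has a special $\T$-preenvelope in $\B$;
\item $\B$ is reflective in $\A$, and $(\C,\T)$ is a right complete cotorsion pair in $\B$,
\end{enumerate}
the last three are equivalent and follow from the first. All four are equivalent if, moreover, $\B$ has an epi-generator and $\T$ is closed under quotients and under the coproducts that exist in $\B$.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem.ext} to pass between $\Ext^1_\A$ and $\Ext^1_\B$ whenever the first argument is a quotient of an object of $\T$.

\smallskip\noindent
(2)$\Rightarrow$(3). Let $\mu\colon A\to T$ be a semi-special $\T$-preenvelope, and take any $f\colon A\to B$ with $B\in\B$. The composite of $f$ with an embedding of $B$ in an object of $\T$ factors through $\mu$, so $f$ kills $\Ker(\mu)$. Hence $A\twoheadrightarrow\Img(\mu)$ is a reflection. If $A\in\B$, the choice $f=\id_A$ shows that $\mu$ is monic; as $\Coker(\mu)\in\C$, it is a special $\T$-preenvelope in $\B$.

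\smallskip\noindent
(3)$\Rightarrow$(4). Each $B\in\B$ fits in an exact sequence
\begin{equation}\label{eq.special}
0\to B\overset{u}{\longrightarrow}T\longrightarrow C\to 0,\qquad\text{with $T\in\T$ and $C\in\C$.}
\end{equation}
If $\Ext^1_\B(\C,B)=0$, the sequence splits and $B\in\T$. So $(\C,\T)$ is a cotorsion pair in $\B$, and \eqref{eq.special} says that it is right complete.

\smallskip\noindent
(4)$\Rightarrow$(2). Let $\rho\colon A\to B$ be a reflection. The projection $B\to\Coker(\rho)$ is a morphism of $\B$ that kills $\rho$, so it is zero and $\rho$ is epic. Choose a sequence \eqref{eq.special} for $B$. Every morphism from $A$ to an object of $\T$ factors through $\rho$, and then through $u\circ\rho$, because $u$ is a preenvelope. Finally, $\Coker(u\circ\rho)\cong C\in{}^{\perp_1}\T$.

\smallskip\noindent
(1)$\Rightarrow$(3). The copowers of $V$, including $V$ itself, lie in $\B\cap V^{\perp_1}=\T$. Given $B\in\B$, take a universal extension $0\to B\to E\to V^{(I)}\to 0$ in $\B$. The exact sequence
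\[
\Ext^1_\B(V,B)\overset{0}{\longrightarrow}\Ext^1_\B(V,E)\longrightarrow\Ext^1_\B(V,V^{(I)})=0
\]
shows that $E\in\T$. Also $V^{(I)}\in\C$. Indeed, if $X\to V^{(I)}$ is an epimorphism in $\B$ with kernel in $\T$, then each coproduct injection $V\to V^{(I)}$ lifts to $X$, and the liftings define a section. Thus $B\to E$ is a special $\T$-preenvelope in $\B$.

\smallskip\noindent
(3)$\Rightarrow$(1), \emph{under the additional hypotheses}. Let $Q$ be an epi-generator of $\B$, and choose an exact sequence
\[
0\to Q\overset{\lambda}{\longrightarrow}W\longrightarrow V\to 0,\qquad\text{with $W\in\T$ and $V\in\C$.}
\]
Then $\T\subseteq V^{\perp_1}$, and $\T$ contains $V$ and all its existing copowers. It remains to see that $\B\cap V^{\perp_1}\subseteq\T$ and that $V$ is $\Ext^1$-universal in $\B$.

Fix $B\in\B$ and an epimorphism $\pi\colon Q^{(I)}\to B$, with $I\neq\emptyset$. By Lemma~\ref{lem.copowers}, the copower $W^{(I)}$ exists, and so it lies in $\T$. Put $N:=\Img(\lambda^{(I)})$, so that $W^{(I)}/N\cong V^{(I)}$ by \eqref{eq.coker}. Suppose that $j\colon B\to Y$ is a monomorphism with $Y\in\B\cap V^{\perp_1}$. Each component $Q\to Y$ of $j\circ\pi$ extends along $\lambda$, and together these extensions give a morphism
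\[
t\colon W^{(I)}\longrightarrow Y\qquad\text{with}\qquad t\circ\lambda^{(I)}=j\circ\pi.
\]
In particular, $t(N)=j(B)$. We apply this twice.

If $B\in V^{\perp_1}$, take $j=\id_B$. Then $t$ is an epimorphism, so $B\in\T$.

For arbitrary $B$, take an embedding $j$ with $Y\in\T$, and put $K:=N\cap\Ker(t)$. In the exact sequence
\begin{equation}\label{eq.universal}
0\to N/K\longrightarrow W^{(I)}/K\longrightarrow W^{(I)}/N\to 0,
\end{equation}
the left term is isomorphic to $t(N)\cong B$ and the right term to $V^{(I)}$. The middle term lies in $\T\subseteq V^{\perp_1}$, so \eqref{eq.universal} is a universal extension.
\end{proof}

\begin{remark}
One has $K=\lambda^{(I)}(\Ker(\pi))$, so \eqref{eq.universal} is isomorphic to the extension obtained as a pushout in \cite[Lem.\,4.13]{PSV21}. The gain is that \eqref{eq.universal} is exact by construction, so that no property of $\lambda^{(I)}$ beyond \eqref{eq.coker} is needed. Pushouts of possibly non-exact coproducts of short exact sequences are also studied in \cite[Sec.\,2.5]{AP22}.
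\end{remark}

The case $\B=\A$ gives the corresponding result on special preenvelopes.

\begin{corollary}[{\cite[Coro.\,4.16]{PSV21}}]
For a subcategory $\T$ of an Abelian category $\A$, the last two of the following conditions are equivalent and follow from the first:
\begin{enumerate}[\rm (1)]
\item $\T=V^{\perp_1}$ for an $\Ext^1$-universal object $V$ of $\A$ whose existing copowers lie in $V^{\perp_1}$;
\item $\T$ is closed under extensions and direct summands, and every object of $\A$ has a special $\T$-preenvelope;
\item the pair $({}^{\perp_1}\T,\T)$ is a right complete cotorsion pair.
\end{enumerate}
All three are equivalent if $\A$ has an epi-generator and $\T$ is closed under quotients and existing coproducts.
\end{corollary}
\begin{proof}
Each condition forces $\T$ to be closed under extensions and direct summands, and $\Sub(\T)$ to equal $\A$. For (1), the latter holds because the middle term of a universal extension lies in $V^{\perp_1}$, by the exact sequence in the proof of (1)$\Rightarrow$(3) above. The three conditions are then conditions (1), (3) and (4) of Theorem~\ref{thm.main}.
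\end{proof}

\end{document}
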